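\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zw}{Z^{w}}
\newcommand{\Yr}{Y^{\rm rat}_{p,q}}
\newcommand{\OO}{\langle\Omega,\Omega\rangle}
\DeclareMathOperator{\hair}{Hair}
\DeclareMathOperator{\Aut}{Aut}

\title{The Kontsevich integral of torus knots\\ and a first order equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of March\'e's theorem that, after localization, the logarithm of the unwheeled Kontsevich integral of a torus knot is a sum of trees of circles colored by rational functions. The integral is the value of a heat flow on diagrams. Once legs are inverted, the Laplacian acts on connected diagrams as a first order operator. The logarithm of the flow then satisfies a Hamilton--Jacobi equation, whose solution is a sum over trees. The rationality theorem of Garoufalidis and Kricker, on which the earlier proofs rest, is not used.
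\end{abstract}

\section{Introduction and notation}

The value of the Kontsevich integral on the unknot was predicted in \cite{bgrt} and established in \cite{blt}. The integral of the torus knot $K_{p,q}$ follows from it by cabling, but in the form of a composition of gluing operations. In 2004, March\'e \cite{ma} found that the outcome has a simple shape in a localization $\B_s$ of the space $\B$ of uni-trivalent diagrams. We give a new proof of his result.

\begin{thm*}[March\'e]
Let $p>0$ and $q\neq0$ be coprime integers. Put $h(t)=\frac{t+1}{t-1}$ and $D=t\frac{d}{dt}$. There is a series $\Yr$ of trees whose vertices are replaced by circles, each circle of valence $k$ carrying one of the colors $D^{k-1}h(t^p)$, $D^{k-1}h(t^q)$, $D^{k-1}h(t^{pq})$, such that
\[
\hair \Yr=\log \Zw(K_{p,q})+\log\OO\qquad\text{in }\B_s .
\]
\end{thm*}

Here $\Zw$ is the unwheeled Kontsevich integral, and the other symbols are defined below. For an isolated circle ($k=0$), the colors are understood to be the wheel series $f(px)$, $f(qx)$, $f(pqx)$ of Section~\ref{norm}, as in \cite{ma}. Theorem~\ref{main} gives all the coefficients of $\Yr$.

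In the second section we write $\Zw(K_{p,q})$ as a heat operator applied to an exponential of wheels, which gives a quadratic recursion for its logarithm. In the third we prove the one new ingredient, Proposition~\ref{key}: in $\B_s$, gluing two legs of a connected diagram to each other, in all ways, has the same effect as gluing one leg to a circle colored by $1/x$. After this substitution the recursion only joins circles by separating edges, so it produces nothing but trees.

The simplest earlier proof that we know is in the appendix of Baader and March\'e \cite{bm}. It replaces the iteration of \cite{ma} by a closed sum over graphs, with the weights $(pq)^{-|E|}/|\Aut|$ that also appear below. Our Proposition~\ref{heat} is a variant of that sum in operator form. Both earlier proofs then take three further steps. They evaluate an arbitrary graph of wheels by divided differences. They grade the resulting mixtures of rational functions of $x$ and of $e^x$. Finally, they invoke the rationality theorem \cite{gk} to conclude that all terms of non-zero degree cancel. Proposition~\ref{key}, which uses only the AS and IHX relations, replaces all three steps.

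The terms of low loop degree were found by March\'e \cite{ma0} and, in loop degree two, by Ohtsuki \cite{oh}. For other computations on torus knots, see Rozansky \cite{ro} and Bar-Natan and Lawrence \cite{bl}. Proposition~\ref{key} is modelled on Harish-Chandra's formula for the radial part of the Laplacian of a semisimple Lie algebra \cite{hc}, and its proof adapts the usual argument for the invariance of diagrams \cite{bn}. Taking the logarithm of a heat flow (the Hopf--Cole substitution) and solving a Hamilton--Jacobi equation by trees are classical devices.

\subsection{The unwheeled integral}\label{norm}

The algebra $\B$ consists of series of uni-trivalent diagrams modulo AS and IHX, with disjoint union as product. We write $s$ for the strut and $\Theta$ for the planar theta graph. For $r\in\Q^*$, the series $A_r$ is obtained from $A$ by multiplying each diagram with $m$ legs by $r^m$.

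The sum of all gluings of all legs of $A$ to some legs of $B$ is denoted $\partial_AB$, and its part without legs is $\langle A,B\rangle$. Diagrams without legs behave as scalars for these operations. If $A$ and $A'$ have no strut components, then
\begin{equation}\label{rules}
\partial_A\partial_{A'}=\partial_{AA'},\qquad (\partial_AB)_r=\partial_{A_{1/r}}B_r .
\end{equation}

On strutless series we also use the \emph{Laplacian} $\Delta=\partial_s$, the sum over ordered pairs of distinct legs of the diagram in which these two legs are glued. It preserves the number of trivalent vertices. This number bounds the number of legs of a non-zero strutless diagram, so $e^{\tau\Delta}$ is well defined for $\tau\in\Q$.

Let
\[
f(x)=\frac12\log\frac{\sinh(x/2)}{x/2}=\frac{x^2}{48}-\cdots .
\]
Replacing $x^m$ by the wheel with $m$ legs turns $f$ into a series $\omega\in\B$, and we put $\Omega=e^\omega$. For a knot $K$ with framing $0$, let $Z(K)\in\B$ be its Kontsevich integral, transported by the Poincar\'e--Birkhoff--Witt isomorphism. The \emph{unwheeled} integral is $\Zw(K)=\partial_\Omega^{-1}Z(K)$.

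We use three known results, all of which are also inputs of the earlier proofs.
\begin{itemize}
\item[(A)] The Wheels theorem \cite{blt}: the unknot $U$ has $Z(U)=\Omega$.
\item[(B)] The identity $\partial_A\Omega=\langle A,\Omega\rangle\,\Omega$ for $A\in\B$ \cite[Lemma 6.2]{th}.
\item[(C)] Le's cabling formula \cite{blt}, in the form \cite[Proposition 1.1]{oh}: the $(p,q)$ cable $K'$ of $K$, both with framing $0$, satisfies
\[
\Zw(K')=e^{-\frac{pq}{2}s+\frac{pq}{48}\Theta}\;
\partial_\Omega^{-1}\Big(\Big[\partial_\Omega\big(\Zw(K)\,e^{\frac{q}{2p}s-\frac{q}{48p}\Theta}\big)\Big]_p\Big).
\]
\end{itemize}
Taking $A=\Omega$ and $A=s$ in (B), and noting that $\langle s,\Omega\rangle=\Theta/24$, we get
\begin{equation}\label{eigen}
\Zw(U)=\frac{\Omega}{\OO},\qquad \Delta\Omega_r=\frac{r^2\,\Theta}{24}\,\Omega_r .
\end{equation}

\subsection{Loop degree and colored graphs}\label{col}

We recall the spaces of \cite{ma}. Only their connected parts, which are direct summands, will be needed.

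Let $\Gamma$ be a circle, or a connected trivalent graph with a cyclic order at each vertex. Its \emph{loop degree} is the rank of $H=H^1(\Gamma;\Z)$. An oriented edge $e$ has a class $[e]\in H$, which vanishes exactly when $e$ is separating. If $\bar e$ denotes the reversed edge, $H$ is presented by the generators $[e]$ and the relations
\begin{equation}\label{pres}
[\bar e]=-[e],\qquad \sum_{e\text{ leaving }v}[e]=0\quad\text{for each vertex }v .
\end{equation}

The space $\B_s$ is spanned by pairs $(\Gamma,\phi)$, depending linearly on the \emph{color} $\phi$, which lies in the ring $\Q[[H]]$ with the non-zero elements of $H$ inverted. We divide by isomorphisms, AS and IHX, and we complete with respect to loop degree. In an IHX relation, the three resolutions of a four-valent vertex carry the same color. This makes sense because their cohomology groups are identified with that of the four-valent graph, by identifications that preserve the class of each of its edges.

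The space $\B_s^{\rm rat}$ is defined in the same way from the group ring $\Q[e^H]$, with the non-zero elements $P(e^x)$ inverted, for $P$ a polynomial and $x\in H$. Expanding the exponentials gives the map $\hair\colon\B_s^{\rm rat}\to\B_s$.

To \emph{attach} a half-edge $a$ to an oriented edge $e$ is to create a vertex on $e$ with the cyclic order
\[
(a,\ \text{incoming half of }e,\ \text{outgoing half of }e).
\]
With this convention, AS says that reversing $e$ changes the sign. IHX says that the attachments of $a$ to the three edges leaving a vertex add up to zero.

A connected diagram of $\B$ with two legs at one vertex vanishes. Any other connected diagram, apart from the strut, is obtained by attaching legs to oriented edges $c_1,\dots,c_m$ of some $\Gamma$. The localization map $\lambda$ sends it to $(\Gamma,[c_1]\cdots[c_m])\in\B_s$. The equality in the theorem is meant after applying $\lambda$ to its right-hand side.

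\section{A diagrammatic expression of the integral}

From now on we put $N=pq$.

\subsection{The integral as a heat flow}

\begin{lem}\label{wick}
For strutless $A,C\in\B$, we have
\[
\partial_A\big(e^{Ns/2}\,e^{\Delta/2N}C\big)=e^{Ns/2}\,e^{\Delta/2N}(A_NC).
\]
\end{lem}

\begin{proof}
We may assume that $A$ and $C$ are diagrams. The operator $e^{\Delta/2N}$ sums over all sets of disjoint pairs of legs, and glues each pair with weight $1/N$. Gluing a given set of legs to $e^{Ns/2}$ in all ways also gives a sum over sets of disjoint pairs of these legs, multiplied by $e^{Ns/2}$. This time each pair is joined by a strut and each unpaired leg is prolonged by a strut, in both cases with weight $N$.

Hence each side is $e^{Ns/2}$ times a sum over the sets of disjoint pairs of legs of $A\sqcup C$. On both sides, a pair has weight $N$, $1$ or $1/N$ according as two, one or none of its legs lie in $A$. An unpaired leg has weight $N$ in $A$ and $1$ in $C$.
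\end{proof}

\begin{prop}\label{heat}
In $\B$ we have
\[
\OO\,\Zw(K_{p,q})=\exp\Big(\frac{N^2-p^2-q^2}{48N}\,\Theta\Big)\;e^{\Delta/2N}\big(\Omega_p\,\Omega_q\,\Omega_N^{-1}\big).
\]
\end{prop}

\begin{proof}
Put $A=\Omega_{1/p}\,\Omega^{-1}$. By \eqref{rules} and \eqref{eigen}, formula (C) for the unknot reads
\[
\OO\,\Zw(K_{p,q})=e^{(N^2-q^2)\Theta/48N}\;e^{-Ns/2}\,\partial_A\big(e^{Ns/2}\,\Omega_p\big).
\]
By \eqref{eigen} again, $\Omega_p=e^{-p^2\Theta/48N}\,e^{\Delta/2N}\Omega_p$. Now apply Lemma~\ref{wick} with $C=\Omega_p$, noting that $A_N=\Omega_q\,\Omega_N^{-1}$.
\end{proof}

\subsection{A recursion for the logarithm}

Let $\{A,B\}$ be the sum of all gluings of one leg of $A$ to one leg of $B$. Two legs of a power of $W$ lie either in the same factor or in different factors, so
\begin{equation}\label{cole}
\Delta e^W=\big(\Delta W+\{W,W\}\big)\,e^W .
\end{equation}
Put $W_0=\omega_p+\omega_q-\omega_N$, and define $W(\tau)=\sum_{n\ge0}\tau^nW_n$ by $e^{W(\tau)}=e^{\tau\Delta/2}e^{W_0}$. Differentiating in $\tau$ and using \eqref{cole} gives
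\begin{equation}\label{rec}
2(n+1)\,W_{n+1}=\Delta W_n+\sum_{i+j=n}\{W_i,W_j\}.
\end{equation}
By induction, $W_n$ is a series of connected diagrams of loop degree $n+1$. Proposition~\ref{heat} becomes
\begin{equation}\label{log}
\log\big(\OO\,\Zw(K_{p,q})\big)=\frac{N^2-p^2-q^2}{48N}\,\Theta+\sum_{n\ge0}N^{-n}\,W_n .
\end{equation}

\section{Rationality}

\subsection{Joining singular diagrams}

Let $e,e'$ be oriented edges of graphs $\Gamma,\Gamma'$ with cohomology groups $H,H'$. Let $J(e,e')$ be the graph obtained by attaching the two ends of a new edge to $e$ and $e'$. The new edge is separating, so the cohomology of $J(e,e')$ is $H\oplus H'$.

\begin{lem}\label{join}
For a fixed color $\psi$, the element $(J(e,e'),\psi)$ of $\B_s$ or $\B_s^{\rm rat}$ depends only on $[e]$ and $[e']$, and it does so bilinearly.
\end{lem}

\begin{proof}
The relations AS and IHX at the end attached to $\Gamma$ are exactly the relations \eqref{pres} that present $H$. The identifications of cohomology that they involve induce the identity of $H\oplus H'$. The same holds at the other end.
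\end{proof}

Write the differentials of two colors as $d\phi=\sum_a\phi_a\,d[e_a]$ and $d\phi'=\sum_b\phi'_b\,d[e'_b]$, and set
\[
\big\{(\Gamma,\phi),(\Gamma',\phi')\big\}=\sum_{a,b}\big(J(e_a,e'_b),\,\phi_a\phi'_b\big).
\]
By Lemma~\ref{join}, this does not depend on how the differentials are written. It clearly respects isomorphisms and AS. It also respects IHX: choose the $e_a$ among the edges of the four-valent graph, and each term gives an IHX relation. We thus obtain a symmetric bilinear bracket on $\B_s$. The Leibniz rule for $d([c_1]\cdots[c_m])$ shows that $\lambda\{A,B\}=\{\lambda A,\lambda B\}$.

We adjoin to $\B_s$ one more vector $L$, the circle colored by $\frac12\log x$, where $x$ is the class of the circle. The bracket only uses the differential $dx/2x$ of this color. So it extends to $\B_s\oplus\Q L$, with values in $\B_s$.

\begin{lem}\label{LL}
We have $\{L,L\}=0$.
\end{lem}

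\begin{proof}
This is the dumbbell colored by $1/4xy$, where $x$ and $y$ are the classes of its loops. IHX at the middle edge turns it into two theta graphs, in each of which the loops become two of the three edges. So $\{L,L\}$ is a multiple of $(\Theta,1/x_1x_2)$, where $x_1,x_2,x_3$ are the classes of the edges leaving one vertex of $\Theta$. Permuting these edges cyclically is an automorphism of $\Theta$ that preserves the cyclic orders. Hence
\[
3\Big(\Theta,\frac1{x_1x_2}\Big)=\Big(\Theta,\frac{x_1+x_2+x_3}{x_1x_2x_3}\Big)=0. \qedhere
\]
\end{proof}

\subsection{A formula for the Laplacian}

\begin{prop}\label{key}
For every series $W\in\B$ of connected diagrams other than the strut,
\[
\lambda(\Delta W)=2\{L,\lambda W\}.
\]
\end{prop}

\begin{proof}
First let $W$ be a single non-zero diagram. Orient its legs $e_1,\dots,e_m$ towards their free ends. Let $W_{ij}$ be the result of gluing $e_i$ to $e_j$, so that $\Delta W=\sum_{i\ne j}W_{ij}$.

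Fix $i$. For each oriented edge $e$ of the uni-trivalent graph $W$, legs included, let $W^e$ be obtained by attaching the free end of $e_i$ to $e$. Since $W$ is connected, the last portion of $e_i$ lies on a cycle of $W^e$. Its class $x$ is therefore non-zero. Erase the legs of $W^e$ to get a colored graph, as in Section~\ref{col}, and divide the color by $x$. Call the result $V^e\in\B_s$.

By AS, $V^{\bar e}=-V^e$. We claim that, for every trivalent vertex $v$ of $W$,
\begin{equation}\label{vertex}
\sum_{e\text{ leaving }v}V^e=0 .
\end{equation}

Suppose that $v$ carries no leg, or carries $e_i$. Then the three trivalent graphs are the resolutions of one four-valent vertex. The identifications of their cohomology preserve $x$ and the classes of the edges carrying the other legs. So the three colors agree, and \eqref{vertex} is an IHX relation.

Suppose instead that $v$ is the point where $e_j$, with $j\neq i$, is attached to an oriented edge. Call $e^-$ and $e^+$ the portions of that edge before and after $v$. Each of $W^{e^-}$, $W^{e^+}$, $W^{e_j}$ is $W_{ij}$ with one more leg attached next to $v$. This leg is attached to $e^+$, $e^-$, $e_i$ respectively. (In the last case, the new vertex is read by rotating its cyclic order.) Since $[e^+]=[e^-]+[e_i]$ in $W_{ij}$, and $[e_i]=x$, we get
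\[
V^{e^-}=V^{e^+}+V^{e_j},\qquad V^{e_j}=\lambda(W_{ij}).
\]
The first equality is \eqref{vertex}, which proves the claim.

Now sum \eqref{vertex} over all trivalent vertices of $W$. Each edge that is not a leg occurs with both orientations and cancels. What remains is $\sum_jV^{e_j}=0$, that is,
\[
\sum_{j\neq i}\lambda(W_{ij})=-V^{e_i}.
\]
In $W^{e_i}$, the leg $e_i$ has become a stem ending on an oriented circle of class $x$. The cyclic order at the new vertex is (incoming half of the circle, stem, outgoing half of the circle), which is opposite to that of an attachment of the stem. So $-V^{e_i}$ is obtained from $W$ by attaching $e_i$ to a circle colored by $1/x$. The sum of these terms over $i$ is $2\{L,\lambda W\}$.

Finally, in each loop degree there are finitely many graphs, and the only denominators we used are classes of their edges. The relations above can therefore be summed over the number of legs, which gives the result for series.
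\end{proof}

\subsection{Application to torus knots}

Let $T$ be a tree with at least one edge, and let $u\in\Q(t)$. Replace each vertex $v$ of $T$, of valence $k_v$, by an oriented circle to which the adjacent edges are attached. The edges of $T$ are separating, so all arcs of this circle have the same class $x_v$. Let $T[u]\in\B_s^{\rm rat}$ be this graph with the color
\[
\prod_v\,(D^{k_v-1}u)(e^{x_v}).
\]
By Lemma~\ref{join}, an edge may be moved from one arc of a circle to another. So the order of the attachments does not matter.

\begin{thm}\label{main}
Put $u_r(t)=\frac r4\,h(t^r)$ and $g=u_p+u_q-u_N$, and let $I$ be the tree with one edge. Set
\[
\Yr=W_0+\frac{I[u_N]-I[u_p]-I[u_q]}{2N}+\sum_T\frac{T[g]}{N^{|E(T)|}\,|\Aut T|}\,,
\]
where $T$ runs over the isomorphism classes of trees with at least one edge. The term $W_0$ is the circle colored by $f(px)+f(qx)-f(pqx)$, on which $\hair$ acts as $\lambda$. Then
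\[
\hair\Yr=\lambda\log\big(\OO\,\Zw(K_{p,q})\big).
\]
\end{thm}

Expanding $g$ into its three summands on every circle gives the theorem of the introduction. If $[a_1|\cdots|a_m]$ denotes a chain of circles with colors $a_1,\dots,a_m$, the series begins with
\[
\Yr=W_0+\frac1N\,[\,u_p-u_N\,|\,u_q-u_N\,]+\frac1{2N^2}\,[\,g\,|\,Dg\,|\,g\,]+\cdots .
\]
The second term is the one found by Ohtsuki \cite{oh}.

\begin{proof}
We work in $\B_s\oplus\Q L$ and omit $\lambda$ and $\hair$ from the notation. We treat the two terms on the right of \eqref{log} in turn.

\emph{The theta term.} Let $G_r=L+\omega_r$. Since $f'(x)=\frac14h(e^x)-\frac1{2x}$, this is a circle whose color has derivative $u_r(e^x)$. By Lemma~\ref{LL}, Proposition~\ref{key}, \eqref{cole} and \eqref{eigen},
\[
I[u_r]=\{G_r,G_r\}=\Delta\omega_r+\{\omega_r,\omega_r\}=\frac{r^2\,\Theta}{24}.
\]
So the multiple of $\Theta$ in \eqref{log} equals $(I[u_N]-I[u_p]-I[u_q])/2N$.

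\emph{The sum.} Put $S_0=L+W_0$, and $S_n=W_n$ for $n\ge1$. Then $S_0=G_p+G_q-G_N$ is a circle whose color has derivative $g(e^x)$. By Proposition~\ref{key}, and Lemma~\ref{LL} when $n=0$, the recursion \eqref{rec} becomes
\begin{equation}\label{HJ}
2(n+1)\,S_{n+1}=\sum_{i+j=n}\{S_i,S_j\}.
\end{equation}
This is the Hamilton--Jacobi equation $\partial_\tau S=\frac12\{S,S\}$ for $S=\sum\tau^nS_n$.

For the tree with one vertex, put $T[g]=S_0$. By definition of the bracket, $\{T'[g],T''[g]\}$ is the sum of all ways to join a circle of $T'$ to a circle of $T''$ while differentiating their two colors. It is therefore the sum of the $T[g]$, where $T$ is obtained by adding an edge from a vertex of $T'$ to a vertex of $T''$. Define
\[
R_n=\frac1{(n+1)!}\sum_{T\text{ tree on }\{0,\dots,n\}}T[g]=\sum_{|E(T)|=n}\frac{T[g]}{|\Aut T|},
\]
the last sum being over isomorphism classes.

A tree on $n+2$ labelled vertices has $2(n+1)$ oriented edges. Giving such a tree with one oriented edge amounts to giving an ordered partition of the labels into two non-empty parts, a tree on each part, and a vertex of each tree. Hence
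\[
2(n+1)\,(n+2)!\,R_{n+1}=\sum_{i+j=n}\binom{n+2}{i+1}(i+1)!\,(j+1)!\,\{R_i,R_j\},
\]
so the $R_n$ satisfy \eqref{HJ}. As $R_0=S_0$, we get $W_n=R_n$ for all $n\ge1$. Substituting in \eqref{log} proves the theorem.
\end{proof}

\begin{rem}
The passage from \eqref{rec} to trees works for any even series of wheels $W_0=F(x)$, with $F'(x)+\frac1{2x}$ in place of $g(e^x)$. So the absence of other graphs is a property of $\B_s$ and does not depend on rationality. The torus knot only enters in making this color a rational function of $e^x$.
\end{rem}

\end{document}
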